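\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\lust}{lust}
\DeclareMathOperator{\gtc}{gt}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A Gamlen--Gaudet theorem for $L^1$]{Subsequences of the Haar system that span a copy of $L^1$}
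\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We characterize the subsequences of the Haar system whose closed span in $L^1[0,1]$ is isomorphic to $L^1[0,1]$, is complemented, or has local unconditional structure. In particular, the span of the even levels fails local unconditional structure and is not complemented in its bidual. For every finite set of Haar functions, we compute the Banach--Mazur distance from its span to the $\ell^1$-space of the same dimension, up to an absolute factor. For the cycle space of the $n$th diamond graph, this distance has order~$n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An infinite collection $\cA$ of dyadic intervals determines a subsequence $(h_I)_{I\in\cA}$ of the Haar system, and one would like to read off the Banach space that it spans from the shape of~$\cA$. In $L^p$, $1<p<\infty$, this was done by Gamlen and Gaudet~\cite{GG}. The span is a copy of $L^p$ or of~$\ell^p$, according to whether the set $\limsup(\cA)$ of points covered infinitely often by $\cA$ has positive measure or not. M\"uller~\cite{Mu} found the three types that occur in dyadic~$H^1$. Both results use the unconditionality of the Haar system, which makes all these spans complemented. This tool is not available for the closed span $X_\cA$ of $(h_I)_{I\in\cA}$ in $L^1=L^1[0,1]$.

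Answering a question of Schechtman and of Dilworth and Kutzarova, Speckhofer~\cite{Sp} recently showed that the spans $X_0$ and $X_1$ of the even and of the odd Haar levels are not isomorphic to~$L^1$. His proof exhibits an operator into $\ell^2$ that is not $2$-summing. It also gives a lower bound of order $\sqrt n$ for the Banach--Mazur distance between the span of the first $n$ even levels and the $\ell^1$-space of the same dimension $k(n)$. This span is isometric to the cycle space $Z(D_n)$ of the $n$th diamond graph, and the bound answered~\cite[Problem~6.8]{DKO}. Pham~\cite{Ph} extended the non-isomorphism to a class of the Sobolev martingale spaces of~\cite{ASW}, where one constraint is repeated at every vertex of a homogeneous tree, and proved that $X_0$ has the Dunford--Pettis property. For arbitrary~$\cA$, Dilworth, Kutzarova, Ostrovskii and Speckhofer~\cite{DKOS} proved that $L^1/X_\cA$ has cotype~$2$.

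Here we decide, for every collection $\cA$, whether $X_\cA$ is isomorphic to~$L^1$. There are exactly two obstructions besides the one of Gamlen and Gaudet. The first is measured by an averaged version of the Horton--Strahler number of a tree~\cite{St}. Let $\cD$ be the set of dyadic intervals in $[0,1)$, and write $I^+$ and $I^-$ for the left and right half of $I\in\cD$. Suppose that $\cA\subset\cD$ is finite. For $I\in\cA$, let $\cE(I)$ be the partition of $I$ into its maximal dyadic subintervals not belonging to~$\cA$. Put $s_I=0$ if $I$ contains no member of $\cA$, and otherwise define recursively
\begin{equation}\label{eq:index}
  s_I=
  \begin{cases}
    \frac12(s_{I^+}+s_{I^-}), & I\notin\cA,\\[2pt]
    \max\{s_{K_1},\,1+s_{K_2}\}, & I\in\cA,
  \end{cases}
\end{equation}
where $K_1,K_2,\dots$ lists $\cE(I)$ so that $s_{K_1}\ge s_{K_2}\ge\cdots$. The \emph{index} of $\cA$ is $s(\cA)=\max_{I\in\cD}s_I$. For infinite~$\cA$, we put $s(\cA)=\sup_n s(\cA_n)$, where $\cA_n=\{I\in\cA:|I|>2^{-n}\}$. For instance, $s(\cD)=1$, while the first $n$ even levels have index~$n$.

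The second obstruction is not visible in finite dimensions. Let $\Delta$ be the Cantor set of all \emph{branches} $I_0\supset I_1\supset\cdots$, where $I_n\in\cD$ and $|I_n|=2^{-n}$, and identify each $I\in\cD$ with the set of branches passing through it. Let $\Omega_\cA$ be the set of branches with infinitely many terms in $\cA$ and infinitely many terms outside~$\cA$. A Borel probability measure $\mu$ on $\Delta$ is \emph{admissible} if $\mu(I^+)=\mu(I^-)$ for all $I\notin\cA$. We call $\cA$ \emph{non-oscillating} if $\mu(\Omega_\cA)=0$ for every admissible~$\mu$. In other words, a walker who descends the dyadic tree, steering freely in $\cA$ and tossing a fair coin elsewhere, almost surely enters $\cA$ only finitely many times.

\begin{thm}\label{thm:main}
  Let $\cA\subset\cD$ be infinite.
  \begin{enumerate}[\upshape(a)]
  \item Each of the following is equivalent to $s(\cA)<\infty$: the space $X_\cA$ is an $\mathcal{L}^1$-space; it has local unconditional structure; every bounded operator from $X_\cA$ into $\ell^2$ is $2$-summing.
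  \item The following are equivalent:
    \begin{enumerate}[\upshape(i)]
    \item $X_\cA$ is isomorphic to $L^1$ or to $\ell^1$;
    \item $X_\cA$ is complemented in $L^1$;
    \item $X_\cA$ is isomorphic to a complemented subspace of a Banach lattice;
    \item $s(\cA)<\infty$ and $\cA$ is non-oscillating.
    \end{enumerate}
    If they hold, then $X_\cA\simeq L^1$ when $|\limsup(\cA)|>0$, and $X_\cA\simeq\ell^1$ otherwise.
  \end{enumerate}
\end{thm}

Non-oscillation by itself is equivalent to $X_\cA$ being complemented in its bidual (Proposition~\ref{pro:bidual}), and neither condition in~(iv) implies the other. Theorem~\ref{thm:main} has the following sharp finite-dimensional counterpart, in which $d$ is the Banach--Mazur distance and $\lambda(X_\cA)$ is the least norm of a projection from $L^1$ onto~$X_\cA$.

\begin{thm}\label{thm:finite}
  If $\cA\subset\cD$ has $m$ elements, $1\le m<\infty$, then
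  \begin{equation*}
    \frac{s(\cA)}{28}\le d(X_\cA,\ell^1_m)\le 2s(\cA)
    \qquad\text{and}\qquad
    \frac{s(\cA)}{28}\le\lambda(X_\cA)\le 2s(\cA).
  \end{equation*}
\end{thm}

For the spaces considered in~\cite{Sp}, we obtain stronger conclusions in both the infinite and the finite case.

\begin{cor}\label{cor:even}
  If $|\Omega_\cA|>0$, then $X_\cA$ fails local unconditional structure and is not complemented in its bidual. In particular, $X_0$ and $X_1$ are not isomorphic to a complemented subspace of any Banach lattice or of any dual space. Moreover,
  \begin{equation*}
    \frac{n}{14}\le d\bigl(Z(D_n),\ell^1_{k(n)}\bigr)\le n,\qquad n\ge1.
  \end{equation*}
\end{cor}

Linear growth was known for the norms of projections onto $Z(D_n)$~\cite{DKO} and for the $L^1$-distortion of the corresponding quotients~\cite{GO}. In general, large projection constants do not force a large distance to $\ell^1_m$, as Bourgain's example~\cite{Bo} shows. Sobolev spaces $W^{1,1}$ in several variables have the two properties in the first assertion of Corollary~\ref{cor:even}, by results of Pe{\l}czy\'nski and Wojciechowski~\cite{PW1,PW2}. The criteria of Johnson~\cite{Jo} and of Kalton and Pe{\l}czy\'nski~\cite{KP} for these properties require the quotient to contain the spaces $\ell^\infty_n$ uniformly, so by~\cite{DKOS} they never apply to~$X_\cA\subset L^1$.

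In Section~\ref{sec:proof}, we derive Theorem~\ref{thm:main} from three propositions, which are proved in Sections~\ref{sec:finite} and~\ref{sec:bidual}. The central step is a bilinear inequality for random Riesz products (Lemma~\ref{lem:bilinear}), which we combine with a trace argument in the manner of Gordon and Lewis~\cite{GL}. Riesz products with random signs are also used in~\cite[Section~5]{Ph}, to prove the Dunford--Pettis property. Our estimate for $2$-summing norms is the one from~\cite{Sp}, and the arguments involving the bidual use Lindenstrauss's lifting method~\cite{Li}.

We close the introduction with notation. Scalars are real. We write $\cD^n=\{I\in\cD:|I|=2^{-n}\}$, $h_I=\one_{I^+}-\one_{I^-}$ and $\langle f,g\rangle=\int fg$. Up to a countable set, $\Delta$ is the interval $[0,1)$, so Lebesgue measure $|\cdot|$ and $L^1$ may be considered on either space. For a measure or an integrable function $\nu$, put $E_n\nu=\sum_{I\in\cD^n}\nu(I)|I|^{-1}\one_I$. Then $E_n$ projects $X_\cA$ contractively onto $X_{\cA_n}$, and
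\begin{equation*}
  X_\cA=\Bigl\{f\in L^1:\int f=0\text{ and }\langle f,h_I\rangle=0\text{ for all }I\notin\cA\Bigr\}.
\end{equation*}
A \emph{top} of $\cA$ is a member of $\cA$ that is not a half of another member. The $k$th \emph{generation} $\cG_k$ of a collection, $k\ge0$, consists of the members that are strictly contained in exactly $k$ members.

A Banach space $X$ has \emph{local unconditional structure} in the sense of~\cite{GL} if there is $C<\infty$ such that the inclusion of each finite-dimensional subspace into $X$ factors as $BA$ through a finite-dimensional space with a $1$-unconditional basis, with $\|A\|\|B\|\le C$. Banach lattices, $\mathcal{L}^1$-spaces and their complemented subspaces have this property; see~\cite[Chapter~17]{DJT}. For finite-dimensional $X$, let $\lust(X)$ be the infimum of $\|A\|\|B\|$ over all such factorizations of the identity, and let $\gamma(X)$ be the infimum over factorizations through the spaces~$\ell^1_r$. Finally, let $\gtc(X)$ be the supremum of the $2$-summing norms $\pi_2(T)$ of all contractions $T\colon X\to\ell^2$. If the identity of $Y$ factors as $VU$ through $X$, then each of these three constants for $Y$ is at most $\|U\|\|V\|$ times the same constant for~$X$.

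\section{Proof of the main result}
\label{sec:proof}

We first describe the branches outside $\Omega_\cA$. For a top $J$, let $F_J$ be the set of branches through $J$ all of whose terms from $J$ on belong to~$\cA$. For any $J\in\cD$, let $N_J$ be the set of branches through $J$ none of whose terms from $J$ on belongs to~$\cA$. The sets $F_J$ are pairwise disjoint, and
\begin{equation}\label{eq:branches}
  \limsup(\cA)=\Omega_\cA\cup\bigcup_{J\text{ top}}F_J,
  \qquad
  \Delta\setminus\limsup(\cA)=\bigcup_{J\in\cD}N_J.
\end{equation}
If $J$ is a top and $I\notin\cA$, then either $I\supsetneq J$ or $I\cap F_J=\emptyset$. Consequently,
\begin{equation}\label{eq:constant}
  h_I=\frac1{|J|}\int_Jh_I\quad\text{on }F_J,\qquad I\notin\cA.
\end{equation}
Similarly, each $h_I$ with $I\in\cA$ is constant on each~$N_J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $X=X_\cA$.

  (a) If $s(\cA)<\infty$, then by Proposition~\ref{pro:upper} the spaces $X_{\cA_n}$ are uniformly isomorphic to $\ell^1$-spaces. They increase and have dense union, so $X$ is an $\mathcal{L}^1$-space. Every $\mathcal{L}^1$-space has local unconditional structure, and all its operators into $\ell^2$ are $2$-summing by Grothendieck's theorem~\cite[Theorem~4.1]{LP}. Conversely, recall that $X_{\cA_n}$ is $1$-complemented in~$X$. If $X$ has local unconditional structure, then $\sup_n\lust(X_{\cA_n})<\infty$. If all operators from $X$ into $\ell^2$ are $2$-summing, then $\sup_n\gtc(X_{\cA_n})\le\gtc(X)<\infty$ by the closed graph theorem. In both cases, Proposition~\ref{pro:lower} gives $s(\cA)<\infty$.

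  (b) Both (i) and (ii) imply (iii). Assume (iii). Then $X$ has local unconditional structure, so $s(\cA)<\infty$. A complemented subspace of a Banach lattice that contains no copy of $c_0$ is complemented in its bidual (see~\cite{FJT} and~\cite[Section~1.c]{LT}). This applies to $X\subset L^1$, so $\cA$ is non-oscillating by Proposition~\ref{pro:bidual}. Thus (iv) holds.

  Now assume (iv). Propositions~\ref{pro:upper} and~\ref{pro:bidual} provide projections $P_n$ from $L^1$ onto $X_{\cA_n}$ with $\|P_n\|\le2s(\cA)$, and a projection $\Pi$ from $X^{**}$ onto~$X$. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$ and put
  \begin{equation*}
    Pf=\Pi\Bigl(\lim_{n\to\mathcal{U}}P_nf\Bigr),\qquad f\in L^1,
  \end{equation*}
  where the limit is taken in the weak$^*$ topology of $X^{**}$. The bounded operator $P\colon L^1\to X$ is the identity on every $X_{\cA_n}$, hence on~$X$. This proves~(ii).

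  It remains to identify $X$ under the assumption~(iv). Suppose that $|\limsup(\cA)|=0$. Making the sets $N_J$ disjoint, we get a countable partition of a set of full measure such that every $f\in X$ is constant on each piece. Thus $X$ is an infinite-dimensional complemented subspace of an isometric copy of $\ell^1$, and $X\simeq\ell^1$ by Pe{\l}czy\'nski's theorem~\cite{Pe}.

  Suppose that $|\limsup(\cA)|>0$. Lebesgue measure is admissible, so $|\Omega_\cA|=0$, and~\eqref{eq:branches} gives a top $J$ with $|F_J|>0$. By~\eqref{eq:constant}, $X$ contains the space of all mean-zero functions in $L^1(F_J)$. This space is isomorphic to $L^1$ and is complemented in $L^1$, hence in~$X$. So each of $X$ and $L^1$ is isomorphic to a complemented subspace of the other. Since $L^1\simeq\ell^1(L^1)$, the decomposition method~\cite{Pe} gives $X\simeq L^1$.
\end{proof}

\section{The index measures the distance to \texorpdfstring{$\ell^1$}{l1}}
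\label{sec:finite}

In this section, $\cA$ is a collection with $m$ elements, $1\le m<\infty$, and $s=s(\cA)$. Note that $s\ge1$. For $I\in\cD$, put $Y_I=\spn(\{\one_I\}\cup\{h_J:J\in\cA,\ J\subset I\})$. The mean-zero functions in $Y_I$ belong to $X_\cA$, and
\begin{equation}\label{eq:Y}
  Y_I=
  \begin{cases}
    \bigl\{f+g: f\in Y_{I^+},\ g\in Y_{I^-},\ \int f=\int g\bigr\}, & I\notin\cA,\\[2pt]
    \bigoplus_{K\in\cE(I)}Y_K, & I\in\cA.
  \end{cases}
\end{equation}
The second line follows by iterating the identity $Y_I=Y_{I^+}\oplus Y_{I^-}$, valid for $I\in\cA$. We begin with the upper estimates.

\begin{pro}\label{pro:upper}
  We have $d(X_\cA,\ell^1_m)\le2s$ and $\lambda(X_\cA)\le2s$. Moreover, the lengths of the tops of $\cA$ add up to at most~$2s$.
\end{pro}

\begin{proof}
  For each top $I$, choose $K_1(I)\in\cE(I)$ at which $s_K$ is largest, and call the other members of $\cE(I)$ \emph{light}. Let $\cK$ be the set of all light intervals. By~\eqref{eq:index},
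  \begin{equation}\label{eq:drop}
    s_K+\one_\cK(K)\le s_I,\qquad I\text{ a top},\ K\in\cE(I).
  \end{equation}
  The tops are the roots of the connected components of $\cA$ in the dyadic tree. The sets $\cE(I)$ of different tops are disjoint, and if the component of $I$ has $r$ elements, then $\cE(I)$ has $r+1$. Hence $\cK$ has $m$ elements.

  \emph{Step 1: a basis.} If $I$ is a top or $I\notin\cA$, we define a probability density $u_I\in Y_I$ recursively. Put $u_I=|I|^{-1}\one_I$ if $I$ contains no member of~$\cA$. Otherwise, put $u_I=\frac12(u_{I^+}+u_{I^-})$ if $I\notin\cA$, and $u_I=u_{K_1(I)}$ if $I$ is a top. The halves of an interval outside $\cA$ are never light, so by induction $u_I$ vanishes on every light interval strictly contained in~$I$. For a top $I$ and a light $K\in\cE(I)$, let
  \begin{equation*}
    b_K=u_K-u_I\in X_\cA,\qquad \|b_K\|_1=2.
  \end{equation*}
  Then $\int_Lb_K=\delta_{KL}$ for all $L\in\cK$. Indeed, the integral is zero if $L$ contains $I$ or is disjoint from it. If $L\subsetneq I$, then $u_I$ vanishes on $L$, and $L$ is equal to $K$, strictly contained in $K$, or disjoint from~$K$. In the last two cases $u_K$ vanishes on $L$ as well. Thus $(b_K)_{K\in\cK}$ is a basis of $X_\cA$ with coordinate functionals $f\mapsto\int_Kf$.

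  \emph{Step 2: extending the coordinate functionals.} For $J\notin\cA$, the number $s-s_J$ is the average of the nonnegative numbers $s-s_{J^\pm}$. Hence there is $\theta_J\in[-1,1]$ with
  \begin{equation*}
    s-s_{J^\pm}=(1\pm\theta_J)(s-s_J),
  \end{equation*}
  and $\theta_J=0$ for all but finitely many~$J$. For $K\in\cK$, put
  \begin{equation*}
    g_K=\one_K\prod_{J\notin\cA,\ J\subset K}(1+\theta_Jh_J)\ge0.
  \end{equation*}
  A product of distinct Haar functions is zero or, up to sign, one of its factors. Therefore $g_K-\one_K\in\spn\{h_J:J\notin\cA\}$. It follows that $\int g_K=|K|$ and $\langle f,g_K\rangle=\int_Kf$ for $f\in X_\cA$. We claim that
  \begin{equation}\label{eq:load}
    \sum_{K\in\cK}g_K\le s.
  \end{equation}
  Fix $t\in[0,1)$, and for dyadic $I\ni t$ put
  \begin{equation*}
    \sigma_I=\sum_{K\in\cK,\ K\supset I}\ \prod_{J\notin\cA,\ I\subsetneq J\subset K}\bigl(1+\theta_Jh_J(t)\bigr).
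  \end{equation*}
  We show that $\sigma_I\le s-s_I$ whenever $I$ is a top or $I\notin\cA$. This holds for $I=[0,1)$, where $\sigma_I=0$. Suppose that it holds for~$I$. If $I\notin\cA$ and $H$ is the half of $I$ containing $t$, then
  \begin{equation*}
    \sigma_H=\bigl(1+\theta_Ih_I(t)\bigr)\sigma_I\le s-s_H.
  \end{equation*}
  If $I$ is a top and $t\in K\in\cE(I)$, then $\sigma_K=\sigma_I+\one_\cK(K)\le s-s_K$ by~\eqref{eq:drop}. This completes the induction. For small $I$ we have $\sigma_I=\sum_Kg_K(t)$, and~\eqref{eq:load} follows.

  Define $A\colon L^1\to\ell^1(\cK)$ by $Af=(\langle f,g_K\rangle)_K$, and $B\colon\ell^1(\cK)\to X_\cA$ by $Ba=\sum_Ka_Kb_K$. Then $\|A\|\le s$, $\|B\|\le2$, and $B$ is the inverse of $A|_{X_\cA}$. This proves the first two assertions. Finally, the light members of $\cE(I)$ cover at least half of the top $I$, and $\sum_{K\in\cK}|K|\le s$ by~\eqref{eq:load}.
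\end{proof}

Since $\gamma(X_\cA)$ is at most $d(X_\cA,\ell^1_m)$ and at most $\lambda(X_\cA)$, the next result completes the proof of Theorem~\ref{thm:finite}.

\begin{pro}\label{pro:lower}
  We have $\gamma(X_\cA)\ge s/28$, $\lust(X_\cA)\ge\sqrt s/90$, and $\gtc(X_\cA)\ge\sqrt s/3$.
\end{pro}

Call a collection $\cB$ \emph{separated} if $I^+,I^-\notin\cB$ whenever $I\in\cB$, and put $\Lambda(\cB)=\sum_{I\in\cB}|I|$. We first prove lower bounds for separated collections in terms of $\Lambda(\cB)$, and then reduce the general case to this one.

Let $\cB$ be finite and separated, with generations $\cG_k$, and let $\eps=(\eps_I)_{I\in\cB}$ be independent uniformly distributed signs. We say that $I\in\cB$ is \emph{active} if $I\subset J^{\eps_J}$ for every $J\in\cB$ with $J\supsetneq I$. Let $\cG_k(\eps)$ be the set of active members of~$\cG_k$. Each $I\in\cG_k$ is active with probability~$2^{-k}$. The Riesz product $\prod_{I\in\cB}(1+\eps_Ih_I)$ is a probability density. Expanding it one generation at a time, we obtain
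\begin{equation}\label{eq:riesz}
  \rho_\eps:=\prod_{I\in\cB}(1+\eps_Ih_I)-1=\sum_k2^k\sum_{I\in\cG_k(\eps)}\eps_Ih_I\in X_\cB,
  \qquad\|\rho_\eps\|_1\le2.
\end{equation}
The discarded halves $I^{-\eps_I}$ of the active intervals are pairwise disjoint, even across generations. For $x\in X_\cB$, we put
\begin{equation*}
  q_k(x,\eps)=\Bigl(\sum_{I\in\cG_k(\eps)}\Bigl|\int_{I^{-\eps_I}}x\Bigr|^2\Bigr)^{1/2}.
\end{equation*}

\begin{lem}\label{lem:bilinear}
  If $\cB$ is finite and separated, $x\in X_\cB$ and $x^*\in X_\cB^*$, then
  \begin{equation*}
    \sum_{I\in\cB}|\langle x,h_I\rangle|\,|x^*(h_I)|\le7\,\Ex\Bigl(|x^*(\rho_\eps)|\sum_kq_k(x,\eps)\Bigr).
  \end{equation*}
\end{lem}

\begin{proof}
  Write $q_k=q_k(x,\eps)$ and
  \begin{equation*}
    p_k=\Bigl(\sum_{I\in\cG_k(\eps)}\Bigl|\int_{I^{\eps_I}}x\Bigr|^2\Bigr)^{1/2},
    \qquad
    a_k=\Bigl(\sum_{I\in\cG_k(\eps)}|\langle x,h_I\rangle|^2\Bigr)^{1/2}\le p_k+q_k.
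  \end{equation*}
  Since $\int_Ix=0$ for $I\in\cG_0$, we have $p_0=q_0$. Each $K\in\cG_{k+1}(\eps)$ lies in $H=I^{\eps_I}$ for a unique $I\in\cG_k(\eps)$. No $J\in\cB$ satisfies $K\subsetneq J\subset H$, so $x$ has the same average on $K$ as on~$H$. Moreover, $|K|\le|H|/2$ because $\cB$ is separated. Hence
  \begin{equation*}
    \sum_{K\in\cG_{k+1}(\eps),\ K\subset H}\Bigl|\int_Kx\Bigr|^2
    =\Bigl|\int_Hx\Bigr|^2\sum_{K\in\cG_{k+1}(\eps),\ K\subset H}\frac{|K|^2}{|H|^2}
    \le\frac12\Bigl|\int_Hx\Bigr|^2.
  \end{equation*}
  As $\int_{K^{\eps_K}}x=\int_Kx-\int_{K^{-\eps_K}}x$, this gives $p_{k+1}\le2^{-1/2}p_k+q_{k+1}$. Summing over $k$, we get $\sum_kp_k\le(2+\sqrt2)\sum_kq_k$, and therefore
  \begin{equation}\label{eq:decay}
    \sum_ka_k\le(3+\sqrt2)\sum_kq_k.
  \end{equation}

  Let $\cF_k$ be the $\sigma$-algebra generated by the signs of the generations $\cG_j$, $j<k$. Both $\cG_k(\eps)$ and $a_k$ are $\cF_k$-measurable. By~\eqref{eq:riesz}, $x^*(\rho_\eps)$ is the sum of the martingale differences
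  \begin{equation*}
    d_k=2^k\sum_{I\in\cG_k(\eps)}\eps_Ix^*(h_I).
  \end{equation*}
  Conditionally on $\cF_k$, the sum $\sum_{j<k}d_j$ is constant and $d_k$ is a Rademacher sum. Jensen's inequality, the symmetry of $d_k$, and Khintchine's inequality with the constant $\sqrt2$ from~\cite{Sz} yield
  \begin{align*}
    \Ex\bigl(|x^*(\rho_\eps)|\bigm|\cF_k\bigr)
    &\ge\Ex\Bigl(\Bigl|\sum_{j\le k}d_j\Bigr|\Bigm|\cF_k\Bigr)
    \ge\Ex\bigl(|d_k|\bigm|\cF_k\bigr)
    \ge\frac{2^k}{\sqrt2}\Bigl(\sum_{I\in\cG_k(\eps)}|x^*(h_I)|^2\Bigr)^{1/2}.
  \end{align*}
  By the Cauchy--Schwarz inequality, it follows that
  \begin{equation*}
    \sum_{I\in\cG_k}|\langle x,h_I\rangle|\,|x^*(h_I)|
    =\Ex\Bigl(2^k\sum_{I\in\cG_k(\eps)}|\langle x,h_I\rangle|\,|x^*(h_I)|\Bigr)
    \le\sqrt2\,\Ex\bigl(a_k\,|x^*(\rho_\eps)|\bigr).
  \end{equation*}
  Now sum over $k$, apply~\eqref{eq:decay}, and note that $\sqrt2(3+\sqrt2)<7$.
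\end{proof}

\begin{lem}\label{lem:separated}
  Let $\cB$ be a non-empty finite separated collection with at most $N$ generations. Then
  \begin{equation*}
    \gamma(X_\cB)\ge\frac{\Lambda(\cB)}{14},\qquad
    \lust(X_\cB)\ge\frac{\Lambda(\cB)}{14\sqrt{2N}},\qquad
    \gtc(X_\cB)\ge\sqrt{\frac{\Lambda(\cB)}2}.
  \end{equation*}
\end{lem}

\begin{proof}
  Let the identity of $X_\cB$ factor as $BA$ through a finite-dimensional space $W$ with a normalized $1$-unconditional basis $(w_j)$ and coordinate functionals $(w_j^*)$. Put $x_j=Bw_j$ and $x_j^*=A^*w_j^*$. Then $h_I=\sum_jx_j^*(h_I)x_j$ for $I\in\cB$, so Lemma~\ref{lem:bilinear} gives
  \begin{equation}\label{eq:trace}
    \Lambda(\cB)=\sum_j\sum_{I\in\cB}x_j^*(h_I)\langle x_j,h_I\rangle
    \le7\,\Ex\sum_j|x_j^*(\rho_\eps)|\sum_kq_k(x_j,\eps).
  \end{equation}
  Since the discarded halves are disjoint, $\sum_kq_k(x_j,\eps)\le\|x_j\|_1\le\|B\|$. If $(w_j)$ is the unit vector basis of $\ell^1_r$, then also $\sum_j|x_j^*(\rho_\eps)|=\|A\rho_\eps\|\le2\|A\|$. This proves the first estimate.

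  For the second, fix $\eps$, take new independent signs $\eta=(\eta_I)$, and put
  \begin{equation*}
    g_\eta=\sum_{I\text{ active}}\eta_I\one_{I^{-\eps_I}},\qquad\|g_\eta\|_\infty\le1.
  \end{equation*}
  By the inequalities of Cauchy--Schwarz and Khintchine,
  \begin{equation*}
    \sum_kq_k(x_j,\eps)\le\sqrt N\Bigl(\sum_kq_k(x_j,\eps)^2\Bigr)^{1/2}\le\sqrt{2N}\,\Ex_\eta|\langle x_j,g_\eta\rangle|.
  \end{equation*}
  For every $\eta$ and a suitable choice of signs, unconditionality gives
  \begin{equation*}
    \sum_j|x_j^*(\rho_\eps)|\,|\langle x_j,g_\eta\rangle|
    =\Bigl\langle B\sum_j\pm w_j^*(A\rho_\eps)w_j,\ g_\eta\Bigr\rangle\le2\|A\|\|B\|.
  \end{equation*}
  Inserting these two bounds into~\eqref{eq:trace}, we obtain $\Lambda(\cB)\le14\sqrt{2N}\,\|A\|\|B\|$.

  For the third estimate, we repeat the argument of~\cite[Section~2]{Sp}, which only needs separation. Let $x\in X_\cB$ and $v_J=\int_J|x|$. If $I\in\cG_k$, then the integrals of $x$ over the quarters $I_1,\dots,I_4$ of $I$ have the form $\alpha,\alpha,\beta,\beta$, and each member of $\cG_{k+1}$ inside $I$ lies in one quarter. Thus
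  \begin{equation*}
    \tfrac12|\langle x,h_I\rangle|^2=2(\alpha-\beta)^2\le2\sum_{i<j}v_{I_i}v_{I_j}
    =v_I^2-\sum_{i=1}^4v_{I_i}^2\le v_I^2-\sum_{K\in\cG_{k+1},\ K\subset I}v_K^2.
  \end{equation*}
  Summing over $I$, we see that $Tx=(\langle x,h_I\rangle)_{I\in\cB}$ has norm at most $\sqrt2$ as an operator into $\ell^2(\cB)$. The functions $e_I=|I|^{-1/2}h_I$ are orthonormal in $L^2$, so $\sum_I|x^*(e_I)|^2\le\|x^*\|^2$ for $x^*\in X_\cB^*$. Hence $\pi_2(T)^2\ge\sum_I\|Te_I\|^2=\Lambda(\cB)$.
\end{proof}

The next lemma finds a separated collection inside $X_\cA$. It need not be a subcollection of~$\cA$.

\begin{lem}\label{lem:reduction}
  For every $N\ge1$, there is a finite separated collection $\cB$ with at most $N$ generations such that
  \begin{equation*}
    \Lambda(\cB)\ge s\bigl(1-(1-1/s)^N\bigr)
  \end{equation*}
  and the identity of $X_\cB$ factors through $X_\cA$ with product of norms at most~$2$.
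\end{lem}

\begin{proof}
  For a finite collection $\cB$, let $\widetilde X_\cB$ be the span of $X_\cB$ and the constant function~$\one$. We say that $\cB$ is \emph{represented on} $I\in\cD$ if there are integral-preserving contractions $U\colon\widetilde X_\cB\to Y_I$ and $V\colon Y_I\to\widetilde X_\cB$ such that $VU$ is the identity. The empty collection is represented on every~$I$. Put $c_0=0$ and $c_N=1-(1-1/s)^N$, so that $c_N=c_{N-1}+(1-c_{N-1})/s$. We prove the following claim.

  \emph{For all $I\in\cD$ and $N\ge0$, some finite separated $\cB$ with at most $N$ generations is represented on $I$ and satisfies $\Lambda(\cB)\ge c_Ns_I$. If $I\notin\cA$, it can be chosen with $[0,1)\notin\cB$.}

  If $N=0$ or if $I$ contains no member of $\cA$, take $\cB=\emptyset$. We proceed by induction from smaller to larger intervals. Let $R_1$ and $R_2$ be the integral-preserving isometries of $L^1$ onto $L^1[0,\frac12)$ and $L^1[\frac12,1)$ induced by the increasing affine maps. For two collections $\cB_1,\cB_2$, let $\cB_1\vee\cB_2$ be the union of their respective images under these affine maps. If $\cB=\{[0,1)\}\cup(\cB_1\vee\cB_2)$, then $\widetilde X_\cB$ consists of all $R_1x_1+R_2x_2$ with $x_i\in\widetilde X_{\cB_i}$. If $\cB=\cB_1\vee\cB_2$, it consists of those for which $\int x_1=\int x_2$. When $\cB_1,\cB_2$ are represented on disjoint intervals $K_1,K_2\subset I$ by maps $U_i,V_i$, we will use the integral-preserving contractions
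  \begin{equation}\label{eq:glue}
    \begin{aligned}
      U(R_1x_1+R_2x_2)&=U_1x_1+U_2x_2,\\
      Vf&=R_1V_1(f\one_{K_1})+R_2V_2(f\one_{K_2})+\Bigl(\int_{I\setminus(K_1\cup K_2)}f\Bigr)\one.
    \end{aligned}
  \end{equation}

  \emph{Case 1: $I\notin\cA$.} Apply the claim with $N$ to $K_1=I^+$ and $K_2=I^-$, and put $\cB=\cB_1\vee\cB_2$. This collection is separated, has at most $N$ generations, and does not contain $[0,1)$. By~\eqref{eq:Y}, the maps~\eqref{eq:glue} represent it on~$I$. Moreover, $\Lambda(\cB)=\frac12(\Lambda(\cB_1)+\Lambda(\cB_2))\ge c_Ns_I$.

  \emph{Case 2: $I\in\cA$ and $s_I=s_{K_1}$, with $K_1$ as in~\eqref{eq:index}.} Apply the claim with $N$ to~$K_1$. By~\eqref{eq:Y}, the resulting collection is represented on $I$ by $U=U_1$ and $Vf=V_1(f\one_{K_1})+(\int_{I\setminus K_1}f)\one$.

  \emph{Case 3: $I\in\cA$ and $s_I=1+s_{K_2}$, with $K_1,K_2$ as in~\eqref{eq:index}.} Apply the claim with $N-1$ to $K_1$ and~$K_2$. These intervals are not in $\cA$, so neither $\cB_1$ nor $\cB_2$ contains $[0,1)$. Hence $\cB=\{[0,1)\}\cup(\cB_1\vee\cB_2)$ is separated and has at most $N$ generations. By~\eqref{eq:Y}, the maps~\eqref{eq:glue} represent it on~$I$. Since $s_{K_1}\ge s_{K_2}=s_I-1$ and $s_I\le s$,
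  \begin{equation*}
    \Lambda(\cB)\ge1+c_{N-1}(s_I-1)\ge c_{N-1}s_I+(1-c_{N-1})\frac{s_I}{s}=c_Ns_I.
  \end{equation*}

  This proves the claim. Apply it to an interval $I$ with $s_I=s$. Then $U$ maps $X_\cB$ into $X_\cA$, and $f\mapsto V\bigl((f-|I|^{-1}\int_If)\one_I\bigr)$ is a left inverse from $X_\cA$ to $X_\cB$ of norm at most~$2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
  Combine Lemmas~\ref{lem:separated} and~\ref{lem:reduction}. Letting $N\to\infty$ gives $\gamma(X_\cA)\ge s/28$ and $\gtc(X_\cA)\ge\sqrt{s/8}\ge\sqrt s/3$. For $N=\lceil s\rceil\le2s$, we have $\Lambda(\cB)\ge(1-e^{-1})s$, and thus $\lust(X_\cA)\ge(1-e^{-1})\sqrt s/56\ge\sqrt s/90$.
\end{proof}

\section{Non-oscillation is equivalent to complementation in the bidual}
\label{sec:bidual}

We return to arbitrary collections and prove the remaining ingredient of Theorem~\ref{thm:main}.

\begin{pro}\label{pro:bidual}
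  The space $X_\cA$ is complemented in its bidual if and only if $\cA$ is non-oscillating. In this case, it is $1$-complemented.
\end{pro}

\begin{proof}
  Write $X=X_\cA$ and $\Omega=\Omega_\cA$. Suppose first that $\cA$ is non-oscillating. Let $M$ be the space of signed Borel measures $\nu$ on $\Delta$ with $\nu(\Delta)=0$ and $\nu(I^+)=\nu(I^-)$ for all $I\notin\cA$. It is weak$^*$ closed in $C(\Delta)^*$, so it is a dual space, and $M\cap L^1=X$. It suffices to find a contractive projection $Q$ from $M$ onto $X$, since the composition $X^{**}\to M^{**}\to M\to X$ is then a contractive projection.

  Put $F=\bigcup_{J\text{ top}}F_J$. We show that each $\nu\in M$ is absolutely continuous on $\Delta\setminus F$. This is true for every admissible measure~$\mu$. Indeed, $\mu(\Omega)=0$, and if a dyadic interval $I\subset J$ meets $N_J$, then $\mu(I)=\mu(J)|I|/|J|$. So $\mu$ is absolutely continuous on each $N_J$, and~\eqref{eq:branches} applies. To dominate $\nu\in M$ by admissible measures, we use the defects in the triangle inequality, as in~\cite{ASW}:
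  \begin{equation*}
    \delta_J=|\nu(J^+)|+|\nu(J^-)|-|\nu(J)|\ge0,\qquad\sum_{J\in\cD}\delta_J\le\|\nu\|.
  \end{equation*}
  Let $\mu_J$ be the probability measure on $J$ that divides the mass of each dyadic $I\subset J$ between its halves in the ratio $|\nu(I^+)|:|\nu(I^-)|$, and evenly if both numbers vanish. The sum of $|J|\mu_J$ and Lebesgue measure on $\Delta\setminus J$ is admissible. Hence $\mu_J$ is absolutely continuous on $\Delta\setminus F$. Starting from $\nu(\Delta)=0$, induction on the level of $I$ gives
  \begin{equation*}
    |\nu(I)|=\sum_{J\supsetneq I}\delta_J\mu_J(I),\qquad I\in\cD.
  \end{equation*}
  Thus $|\nu|\le\sum_J\delta_J\mu_J$, and $\nu$ is absolutely continuous on $\Delta\setminus F$.

  Let $\nu=\nu_{\mathrm{ac}}+\nu_{\mathrm{sing}}$ be the Lebesgue decomposition, and put
  \begin{equation*}
    Q\nu=\nu_{\mathrm{ac}}+\sum_{J\text{ top}}\nu_{\mathrm{sing}}(F_J)\,|J|^{-1}\one_J\in L^1.
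  \end{equation*}
  This is a linear contraction which fixes~$X$. We have just seen that $\nu_{\mathrm{sing}}$ is concentrated on~$F$. By~\eqref{eq:constant}, $\nu-Q\nu$ therefore annihilates the constants and all $h_I$ with $I\notin\cA$. Hence $Q\nu\in M\cap L^1=X$.

  Conversely, let $\Pi$ be a bounded projection from $X^{**}$ onto $X$, and let $\mu$ be admissible. If $\varphi$ is constant on the intervals of $\cD^r$, then $E_n(\varphi\mu)-E_r(\varphi\mu)\in X$ for $n\ge r$. With a weak$^*$ limit in $X^{**}$ along a fixed free ultrafilter, put
  \begin{equation*}
    S\varphi=E_r(\varphi\mu)+\Pi\Bigl(\lim_{n\to\mathcal{U}}\bigl(E_n(\varphi\mu)-E_r(\varphi\mu)\bigr)\Bigr)\in L^1.
  \end{equation*}
  Since $\Pi$ fixes $X$, this does not depend on~$r$. Thus $S$ is linear on dyadic step functions, and $\|S\varphi\|_1\le(1+2\|\Pi\|)\int|\varphi|\,d\mu$. The functions $\sum_{J\in\cD^n}|S\one_J|$ increase with $n$ and have bounded integrals, so their supremum $w$ is integrable. For $I\notin\cA$, the function $h_I$ annihilates $X$, and therefore
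  \begin{equation*}
    \mu(I)=\int h_I^2\,d\mu=\langle Sh_I,h_I\rangle\le\int_Iw.
  \end{equation*}
  If $O\subset\Delta$ is open, then $O\cap\Omega$ is covered by the maximal intervals $I\notin\cA$ contained in~$O$. Hence $\mu(O\cap\Omega)\le\int_Ow$. We conclude that every admissible measure is absolutely continuous on~$\Omega$.

  It remains to prove that $|\Omega|=0$. For signs $\eps=(\eps_I)_{I\in\cA}$, consider the admissible measure given by
  \begin{equation*}
    \mu_\eps(J)=\int_J\ \prod_{I\in\cA,\ I\supsetneq J}(1+\eps_Ih_I),\qquad J\in\cD.
  \end{equation*}
  Define the active members of $\cA$ and the sets $\cG_k(\eps)$ as in Section~\ref{sec:finite}. The measure $\mu_\eps$ vanishes on all inactive members. So $\mu_\eps$-almost every branch in $\Omega$ passes through a member of $\cG_k(\eps)$ for every~$k$. These branches form a Lebesgue null set, because the intervals in $\cG_k(\eps)$ have total length at most~$2^{-k}$. By absolute continuity, $\mu_\eps(\Omega)=0$ for all~$\eps$. If the signs are independent and uniformly distributed, then $\Ex\mu_\eps(G)=|G|$ holds for dyadic intervals $G$, and hence for all Borel sets by the monotone class theorem. Thus $|\Omega|=0$.
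\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
  Suppose that $|\Omega_\cA|>0$. Lebesgue measure is admissible, so by Proposition~\ref{pro:bidual} the space $X_\cA$ is not complemented in its bidual. Consequently, it is not isomorphic to a complemented subspace of a dual space. Each branch in $\Omega_\cA$ passes through infinitely many tops, so the lengths of the tops have infinite sum by the Borel--Cantelli lemma. Applying the last assertion of Proposition~\ref{pro:upper} to $\cA_n$, we get $s(\cA)=\infty$. By Theorem~\ref{thm:main}, $X_\cA$ fails local unconditional structure. For the even or the odd levels, $\Omega_\cA=\Delta$.

  The first $n$ even levels form a separated collection $\cB$ with $\Lambda(\cB)=n$. Lemma~\ref{lem:separated} gives the lower bound $n/14$. The upper bound follows from $\|f\|_1\le\sum_{I\in\cB}|\langle f,h_I\rangle|\le n\|f\|_1$ for $f\in X_\cB$.
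\end{proof}

Finally, we show that the two conditions in Theorem~\ref{thm:main}(b)(iv) are independent. Place a rescaled copy of the first $n$ even levels in $[2^{-n},2^{-n+1})$ for each $n\ge1$. The resulting collection has infinite index and $\Omega_\cA=\emptyset$. It spans the $\ell^1$-sum of the spaces~$Z(D_n)$.

For the other direction, let $\cA$ be the smallest collection that contains $[0,1)$ and, with each $I$, the two halves $I'$ and $I''$ of~$I^+$. In every truncation $\cA_n$, each member $I$ has $\cE(I)=\{I^+,I^-\}$ and $s_{I^-}=0$, so $s(\cA)=1$. However, the admissible measure that always chooses $I^+$ at $I\in\cA$ is concentrated on~$\Omega_\cA$. Thus $X_\cA$ is an $\mathcal{L}^1$-space that is not complemented in its bidual. It is in fact a familiar space. The functions $f_I=|I^-|^{-1}\one_{I^-}$, $I\in\cA$, are disjointly supported unit vectors, and with $H_I=|I|^{-1}h_I$ we have
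\begin{equation*}
  z_I:=f_I-\tfrac12(f_{I'}+f_{I''})=-2H_I+\tfrac12(H_{I'}+H_{I''}).
\end{equation*}
Solving for $H_I$ and iterating $k$ times shows that $H_I$ is within $2^{-k}$ of $\spn\{z_J:J\in\cA\}$. Hence $X_\cA$ is the closed span of the vectors $z_I$, which is Lindenstrauss's subspace of $\ell^1$ from~\cite{Li}.

\medskip
\noindent\textbf{AI usage statement.}
This paper was written by an AI model. The proofs have not been checked by a proof assistant.

\end{document}
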